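\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=purple]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cla}[thm]{Claim}
\newtheorem{Def}[thm]{Definition}
\newmdenv[hidealllines=true,backgroundcolor=gray!15,innertopmargin=8pt,
          innerbottommargin=8pt,skipabove=8pt,skipbelow=8pt]{result}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Near-Optimal Online Coloring in Random Order via Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

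\begin{document}
\maketitle

\begin{abstract}
More than thirty years ago, Irani [FOCS'90] showed that coloring an $n$-vertex graph of degeneracy $d$ online takes $\Theta(d\log n)$ colors, although $d+1$ suffice offline. The logarithmic loss persists for randomized algorithms and for chordal graphs. Recent work asks how much of it survives when the vertices arrive in \emph{random order}, and answers this for constant $d$.

\smallskip
We settle the question asymptotically for all $d=\omega(\log^4 n)$: none of the loss survives. We give an online algorithm that uses $(1+\eps)d+O_\eps(\log^4 n)$ colors. For chordal graphs, and so for interval graphs, this is $(1+\eps)\chi+O_\eps(\log^4 n)$ colors, and the algorithm runs in polynomial time. We obtain the same guarantee for partitioning a randomly ordered ground set into common independent sets of two matroids.

\smallskip
Both results follow from one theorem about arbitrary downward-closed set systems: if a small random sample can be colored offline with its proportional share of $q$ colors, then the whole input can be colored online with about $q$ colors. The algorithm starts from an independent set of past elements and resamples its members, one at a time, from the new arrivals. An entropy argument shows that almost no weight is lost along the way.
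\end{abstract}

\section{Introduction}

A coloring of a graph is a partition of its vertices into independent sets, and the chromatic number $\chi$ is the least number of parts in such a partition. One of the oldest upper bounds on $\chi$ involves the \emph{degeneracy}, or inductiveness, of the graph: the least $d$ for which the vertices can be ordered so that each has at most $d$ neighbors before it. Coloring greedily along this order uses at most $d+1$ colors \cite{SW68}. Forests, planar graphs and graphs of small treewidth all have small degeneracy. For chordal graphs, which include interval graphs, the bound is exact: $\chi=d+1$. We study how close one can get to this bound when the order is not ours to choose.

\head{Online coloring:} The vertices of an unknown $n$-vertex graph arrive one by one, each with its edges to earlier vertices, and each must be colored permanently on arrival. Irani \cite{Ira94} proved that First-Fit, which always takes the smallest available color, uses $O(d\log n)$ colors, and that no deterministic algorithm does better. Albers and Schraink \cite{AS21} extended the $\Omega(d\log n)$ lower bound to randomized algorithms and to chordal graphs, for $d$ as large as a fixed power of $n$. Even on interval graphs, deterministic algorithms can be forced to use $3\chi-2$ colors \cite{KT81}.

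These lower bounds rely on a carefully chosen arrival order. In the \emph{random-order} model \cite{GS20}, the adversary still picks the instance, but it arrives in uniformly random order. As usual, the algorithm knows $n$. We show that in this model two basic coloring problems can be solved almost as well online as offline. Throughout, ``w.h.p.'' means with probability $1-O(1/n)$. Our algorithms always output valid colorings, with at most $n$ colors, so our bounds also hold in expectation.

\head{(I) Degenerate, chordal and interval graphs:} On randomly ordered forests, First-Fit uses $\Theta(\log n/\log\log n)$ colors in the worst case \cite{FGK24,BGLP24}. Ye et al.\ \cite{Ye26} asked about degenerate and chordal graphs: is First-Fit still optimal for them in random order? Xu, Li and Li \cite{XLL26} answered this for fixed $d$. They showed that First-Fit then uses $O(d\log n/\log\log n)$ colors, and that every algorithm needs $\Omega(\log n/\log\log n)$ colors already on trees. This leaves open the optimal number of colors when $d$ grows. Must the overhead \emph{multiply} $d$, as it does under adversarial arrivals? If not, what is the best constant in front of $d$? We show that the overhead is additive and that the constant is $1$.

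\begin{result}
\begin{thm}\label{thm:graphs}
For every $\eps\in(0,1/2]$ there is an online algorithm that, given only $n$, colors any randomly ordered $n$-vertex graph of degeneracy $d$ using
\[(1+\eps)\,d+\eps^{-O(1/\eps)}\log^4 n\]
colors w.h.p. In particular, it uses $(1+\eps)\chi+\eps^{-O(1/\eps)}\log^4 n$ colors on chordal graphs w.h.p.
\end{thm}
\end{result}

Letting $\eps$ tend to zero slowly gives $(1+o(1))d$ colors when $d=\omega(\log^4 n)$, which is optimal because of the clique $K_{d+1}$. In this range the competitive ratio on chordal and interval graphs is therefore $1+o(1)$. By \cite{XLL26}, an additive term of order at least $\log n/\log\log n$ is unavoidable. We do not determine the best such term.

\head{(II) Matroid intersection coloring:} Here two loopless matroids share a ground set, which we must partition into few sets that are independent in both. Special cases include edge coloring of bipartite multigraphs, decomposing a graph into forests, and the covering version of Rota's basis conjecture. If $k$ is the least integer such that each matroid on its own can be partitioned into $k$ independent sets, then at least $k$ colors are needed. Asymptotically matching upper bounds are recent even offline. Montgomery and Sauermann \cite{MS25} proved one in the setting of Rota's conjecture, and Arndt et al.\ \cite{AMP26} gave an approximation scheme for any two matroids with $k$ large. We obtain such a bound online.

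\begin{result}
\begin{thm}\label{thm:matroids}
Let $M_1,M_2$ be matroids on the same $n$ elements, each of which can be partitioned into $k$ independent sets. For every $\eps\in(0,1/2]$ there is an online algorithm that, given $n$ and $k$, partitions the randomly ordered elements into $(1+\eps)k+\eps^{-O(1/\eps)}\log^4 n$ common independent sets w.h.p. It only tests the independence of sets of elements that have already arrived.
\end{thm}
\end{result}

For chordal graphs and for matroids our algorithms run in polynomial time, counting real arithmetic at unit cost. For general graphs of degeneracy $d$ they solve maximum-weight independent set problems, and so may take exponential time.

\subsection{Our Techniques}

Both theorems come from a single statement that uses no graph or matroid structure. An \emph{independence system} is a pair $(V,\I)$, where $|V|=n\ge2$ and the family $\I\subseteq 2^V$ of independent sets contains all singletons and is closed under taking subsets. A \emph{coloring} is a partition of $V$ into independent sets. An online algorithm may test the independence of any set of elements that have arrived, and knows nothing else about $\I$.

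Let $V(p)$ be a random set containing each element independently with probability $p$. For weights $w:V\to\mathbb{R}_{\ge0}$ and $U\subseteq V$, let $w(U):=\sum_{v\in U}w(v)$, and let $\opt_w(U)$ be the largest weight of an independent subset of $U$.

\begin{Def}\label{def:sample}
For reals $q\ge C\ge1$, an independence system is \emph{$(q,C)$-sample-colorable} if
\[\E\big[\opt_w(V(C/q))\big]\ \ge\ w(V)/q\qquad\text{for all } w:V\to\mathbb{R}_{\ge0}.\]
\end{Def}

This is a fractional way of saying that a random $C/q$ fraction of the input can be colored with $C$ colors, its proportional share of $q$. In both of our applications it holds with $C=O(\eps^{-3})$ and with $q$ within a factor $1+O(\eps)$ of the target number of colors.

\begin{thm}\label{thm:general}
For every $\eps\in(0,1/2]$ there is an online algorithm that, given $n$, $q$ and $C$, colors any randomly ordered $(q,C)$-sample-colorable system on $n$ elements using at most
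\[(1+\eps)\,q+(C/\eps)^{O(1/\eps)}\log^4 n\]
colors with probability at least $1-1/n$.
\end{thm}

The exponent $O(1/\eps)$ of $C$ is optimal up to a constant factor (Appendix~\ref{app:lb}). One can read Theorem~\ref{thm:general} as removing lookahead. If we could see the next $Cn/q$ arrivals in advance, we would try to color them offline with about $C$ new colors, and repeat. The theorem gets the same total without seeing anything in advance. We now outline the proof.

\head{Resampling one independent set:} Consider building a single color class, with unit weights. We take a large independent set in a sample of \emph{past} elements and treat its members as placeholders. We then remove the placeholders one at a time. After each removal we wait a little while for a new arrival that is compatible with the rest of the set.

The danger is that the initial set is tailored to the sample, so that replacements are too rare to be found. Entropy rules this out. A set chosen from a small sample is not very concentrated: its relative entropy, with respect to independent uniform elements, is $O(\log(C/\eps))$ per member. Removing a member whose replacements have density below $1/K$ lowers the relative entropy by about $\log K$, while a successful replacement barely raises it. As relative entropy is nonnegative, only an $\eps$ fraction of the members can be lost when $K=(C/\eps)^{O(1/\eps)}$.

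For general weights we handle elements in rounds, from heavy to light. In each round we favor replacements that leave room for a good completion by lighter sample elements. The entropy terms of the different rounds telescope, so the loss does not grow with the number of rounds.

\head{From one set to a coloring:} Since the above procedure works for all weights, the multiplicative weights method turns it into one that picks \emph{every} element with probability about $1/q$ or more. We learn the weights from past elements alone. We then run many copies, one per color, with random starting times. At each moment every copy wants each element at some rate, and we give an arriving element to a copy with probability proportional to these rates. A copy that receives an element at a lower rate than it wants makes up the difference from a reserve of past elements. This makes the copies exactly independent, and a Chernoff bound shows that every arrival finds a color.

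\subsection{Further Related Work}

Closest to our work is the algorithm of Yoneda and Yoneda \cite{YY26}, which colors any randomly ordered $k$-colorable graph with $O(k^3\log^2k\log^4n)$ colors in expectation. It samples independent sets of past vertices from the hard-core model and uses them to sort later vertices into subgraphs of low degree. Rubinstein \cite{Rub16} gave an algorithm with polylogarithmic competitive ratio for selecting one heavy set from a downward-closed family in random order. These results make no assumption like Definition~\ref{def:sample}, and they lose at least logarithmic factors.

Several of our ingredients have precedents. Solving the problem on past items and using them as placeholders for future ones is a known approach to stochastic bin packing \cite{RT93,ADKS22}. There an item can always replace a larger one, and our entropy argument stands in for this monotonicity. The argument is built on the standard fact that a heat-bath (Glauber) update does not increase relative entropy. Our use of multiplicative weights to turn weighted optimization into a fractional cover is also standard \cite{PST95,AHK12}. Finally, for edge coloring of simple graphs, $(1+o(1))\Delta$ colors are achievable for all maximum degrees $\Delta=\omega(\log n)$, even under adversarial arrivals \cite{BSVW24}. So Theorem~\ref{thm:matroids} says nothing new about that special case.

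\section{The Basic Algorithm}\label{sec:basic}

This section describes the \emph{selector}, a random process that builds one independent set, and states its guarantee. The analysis is in Appendix~\ref{app:analysis}.

In this section and the next, $(V,\I)$ is $(q,C)$-sample-colorable with $2C\le q\le n$, and $0<\eps\le1/100$. We set
\begin{equation}\label{eq:params}
\delta:=\frac{\eps}{4C^2},\qquad K:=\delta^{-2/\eps},\qquad T:=\left\lceil\frac{20K\ln n}{\eps^2}\right\rceil .
\end{equation}
The selector also has a size parameter $m$, a positive integer that must satisfy
\begin{equation}\label{eq:a}
a:=\delta m\le n/q .
\end{equation}
We will use that Definition~\ref{def:sample} passes to smaller samples:
\begin{equation}\label{eq:thin}
\E[\opt_w(V(p))]\ \ge\ p\cdot w(V)/C\qquad\text{for all }p\le C/q .
\end{equation}
To see this, obtain $V(p)$ by keeping each element of $V(C/q)$ with probability $pq/C$, and consider what remains of an optimal subset of $V(C/q)$.

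\head{Bands and pools.} The selector takes weights $w:V\to(2^{-T},1]$. For $j\in[T]$, define the \emph{band} $B_j:=\{v: 2^{-j}<w(v)\le2^{1-j}\}$ and let $\beta_j:=2^{j-1}\ln K$. Then
\begin{equation}\label{eq:beta}
\tfrac12\ln K<\beta_j\,w(v)\le\ln K\qquad\text{for all }v\in B_j .
\end{equation}
For each $j$ the selector draws a \emph{pool} $X_j=(x_{j,1},\dots,x_{j,m})$, with all entries independent and uniform in $V$. Let $U_j$ be the set of elements of $B_j$ that occur in $X_j$, and let $U_{>j}:=\bigcup_{j'>j}U_{j'}$.

\head{Rounds and slots.} The selector runs in continuous time. There are $T$ rounds, each consisting of $m$ slots of length $T$, so a run lasts $T^2m$ time units. In round $j$, let $R$ be the set of elements accepted in earlier rounds. The selector maintains a tuple $y\in(B_j\cup\{\bot\})^m$, where $\bot$ marks an empty position. We write $|y|$ for the number of nonempty positions, and we also use $y$ for the set of elements in them. Call $y$ \emph{valid} if these elements are distinct and $R\cup y\in\I$. The \emph{value} of a valid tuple is
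\begin{equation}\label{eq:F}
F_j(y):=w(R)+w(y)+(1-\eps)\max\{w(J): J\subseteq U_{>j},\ R\cup y\cup J\in\I\},
\end{equation}
and invalid tuples have value $-\infty$. We write $y^{i\gets v}$ for $y$ with its $i$-th entry replaced by $v$.

At each time $t$ the selector has a \emph{demand} $\lambda_t(v)\ge0$ for each element $v$, and it \emph{accepts} $v$ at rate $\lambda_t(v)/n$. That is, acceptances are triggered by independent exponential clocks with these rates. Algorithm~\ref{alg:selector} specifies the demands. They are zero before and after the run.

\begin{algorithm}[h]
\caption{The selector with weights $w$}\label{alg:selector}
\begin{algorithmic}[1]
\State Draw the pools $X_1,\dots,X_T$, and set $R\gets\emptyset$
\For{round $j=1,\dots,T$}
  \State Let $J^*\subseteq U_{>j-1}$ have maximum weight subject to $R\cup J^*\in\I$ \Comment{Ties broken by a fixed rule}
  \State $y\gets(\bot,\dots,\bot)$
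  \State For each $v\in J^*\cap B_j$, set $y_i\gets v$ for the least $i$ with $x_{j,i}=v$ \Comment{Placeholders}\label{line:init}
  \For{slot $i=1,\dots,m$, each lasting $T$ time units}
    \State $y_i\gets\bot$\label{line:delete}
    \State $\lambda(v)\gets\frac{\delta}{T}\exp\big(\beta_j(F_j(y^{i\gets v})-F_j(y))\big)$ for $v\in B_j$, and $\lambda(v)\gets0$ for $v\notin B_j$
    \State When some $v$ is accepted, set $y_i\gets v$ and set $\lambda\equiv0$ for the rest of the slot
  \EndFor
  \State $R\gets R\cup y$
\EndFor
\end{algorithmic}
\end{algorithm}

The \emph{total demand} for $v$ in a run is $\Lambda(v):=\int\lambda_t(v)\,dt$. We write $\bar\Lambda_w(v):=\E[\Lambda(v)]$, where the expectation is over the pools and the clocks.

\begin{obs}\label{obs:basic}
The accepted elements always form an independent set, which at the end equals $R$. For all $v$ and $t$ we have $\lambda_t(v)\le\delta K/T$ and $\Lambda(v)\le Ka$. Moreover, $v$ is accepted with probability $\bar\Lambda_w(v)/n$.
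\end{obs}
\begin{proof}
The tuple $y$ starts out valid, deletions preserve validity, and an element that would make $y$ invalid has demand zero. Position $i$ is changed only in slot $i$, so all placeholders are removed and accepted elements never are. This proves the first claim. Since $\I$ is closed under subsets, $F_j(y^{i\gets v})\le F_j(y)+w(v)$ when $y_i=\bot$. So $\lambda_t(v)\le\delta K/T$ by \eqref{eq:beta}. An element has positive demand during at most one round, so $\Lambda(v)\le mT\cdot\delta K/T=Ka$. Finally, $v$ is accepted at most once, and the expected number of times it is accepted is the expected integral of its rate.
\end{proof}

The following theorem is the technical core of the paper. When $a\approx n/q$, it says that the selector collects almost a $1/q$ fraction of the total weight.

\begin{thm}\label{thm:selector}
For all $w:V\to(2^{-T},1]$, the final set $R$ satisfies $\E[w(R)]\ge(1-4\eps)\,a\cdot w(V)/n$. Equivalently,
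\[\sum_{v\in V}w(v)\,\bar\Lambda_w(v)\ \ge\ (1-4\eps)\,a\cdot w(V).\]
\end{thm}

\section{The Online Algorithm}\label{sec:online}

We now turn selectors into colors and prove Theorem~\ref{thm:general}. We begin with an easier model, in which arrivals are independent and we have a supply of samples that need no color.

\subsection{Warm-up: Independent Arrivals with Spare Samples}\label{sec:warm}

Fix $m$ satisfying \eqref{eq:a}, and let
\begin{equation}\label{eq:window}
b:=\lceil T^2/\eps\rceil\, m,\qquad N:=\lceil(1+12\eps)\,b/a\rceil,\qquad S:=\lceil3K\rceil\, T\,(T+N)\,m .
\end{equation}
Since $b/a=\lceil T^2/\eps\rceil/\delta$, the number $N$ does not depend on $m$. The warm-up algorithm is given $S$ \emph{spares} in advance and then receives $b$ \emph{requests} online. All of these are independent uniform elements of $V$. Each request must immediately be given one of $N$ colors or be declared \emph{failed}.

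Selectors fill their pools with unused spares. In addition, while it runs, each selector \emph{inspects} an unused spare at every point of a private Poisson process of rate
\[\rho:=K/T\le\eps^2/(20\ln n).\]
All demands are at most $\rho$, by Observation~\ref{obs:basic}. If the spares run out, all remaining requests fail.

\head{Phase One (learning the weights).} Let $w_1\equiv1$. For $\ell=1,\dots,T$, run a selector with weights $w_\ell$ on spares alone: when it inspects $v$ at time $t$, it accepts $v$ with probability $\lambda_t(v)/\rho$. This gives the required rate $\lambda_t(v)/n$. With $\Lambda_\ell$ denoting the total demand in this run, define
\begin{equation}\label{eq:mwu}
w_{\ell+1}(v):=w_\ell(v)\left(1-\eps\cdot\frac{\Lambda_\ell(v)}{Ka}\right)\qquad\text{for all }v\in V .
\end{equation}
By Observation~\ref{obs:basic}, all weights lie in $[(1-\eps)^T,1]\subseteq(2^{-T},1]$.

Weights and demands are defined on all of $V$, but we evaluate them only on elements we have seen. For such an element $v$, we can compute $\Lambda_\ell(v)$ from $w_\ell(v)$ and the stored history of run $\ell$. By \eqref{eq:F}, this involves only sets consisting of $v$ and spares. So $w_2(v),w_3(v),\dots$ can be computed in turn using permitted independence tests.

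Phase One makes the average demand large for \emph{every} element, including those not yet seen. The proof, which is the usual multiplicative weights calculation, is in Appendix~\ref{app:deferred}.

\begin{lem}\label{lem:mwu}
Given unlimited spares, with probability at least $1-2n^{-4}$ we have
\[\frac1T\sum_{\ell=1}^T\bar\Lambda_{w_\ell}(v)\ \ge\ (1-6\eps)\,a\qquad\text{for all }v\in V .\]
\end{lem}

\head{Phase Two (serving the requests).} Create one new selector for each color $c\in[N]$. Independently, each picks its weights uniformly from $w_1,\dots,w_T$ and its starting time uniformly from $[-\eps b,(1+\eps)b]$. Let $\lambda_{c,t}$ be the demand of selector $c$ just before time $t$, and define
\[L_t(v):=\sum_{c=1}^N\lambda_{c,t}(v),\qquad
\theta_t(v):=\begin{cases}1/\max\{1,L_t(v)\}&\text{if }0\le t\le(1+\eps)b,\\ 0&\text{otherwise.}\end{cases}\]
Time is simulated by the algorithm, which places the requests at the successive points of a rate-one Poisson process on $[0,\infty)$. When a request arrives, the algorithm advances the simulation to that request's time. Acceptances follow two rules.
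\begin{itemize}
\item A request $v$ at time $t$ is handed to at most one selector, namely to $c$ with probability $\theta_t(v)\lambda_{c,t}(v)$. That selector accepts $v$, and the request gets color $c$. With the remaining probability the request fails.
\item When selector $c$ inspects a spare $v$ at time $t$, it accepts $v$ with probability $(1-\theta_t(v))\lambda_{c,t}(v)/\rho$.
\end{itemize}

\begin{thm}\label{thm:warm}
The elements that receive any one color form an independent set. If $b\le n$, then with probability at least $1-5n^{-4}$ no request fails.
\end{thm}
\begin{proof}
The first claim follows from Observation~\ref{obs:basic}. For the second, consider the idealized process with unlimited spares and an unending sequence of requests. The algorithm agrees with this process up to the $b$-th request, unless the spares run out. Condition on an outcome of Phase One that satisfies the conclusion of Lemma~\ref{lem:mwu}.

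\emph{The selectors are independent.} Fix the weights, starting time and pools of every selector. The state of a selector then changes only at its slot boundaries, deterministically, and when it accepts an element. Given the entire history before time $t$, selector $c$ accepts $v$ at rate
\[\frac1n\cdot\theta_t(v)\lambda_{c,t}(v)+\frac\rho n\cdot\frac{(1-\theta_t(v))\lambda_{c,t}(v)}{\rho}=\frac{\lambda_{c,t}(v)}n .\]
This depends only on $t$ and the state of $c$, and almost surely no two selectors accept at the same time. So the joint state is a finite-state Markov process with the same transition rates as $N$ independent runs of Algorithm~\ref{alg:selector}, and it therefore has the same law. The data we fixed are also independent across selectors. Hence for fixed $t$ and $v$ the variables $\lambda_{1,t}(v),\dots,\lambda_{N,t}(v)\in[0,\rho]$ are independent.

\emph{Demand suffices.} Fix $v$ and $t\in[0,(1+\eps)b]$. A run lasts $T^2m\le\eps b$ time units, so $[t-T^2m,t]$ lies inside the range of starting times, which has length $(1+2\eps)b$. Averaging over starting times and weights gives
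\[\mu:=\E[L_t(v)]=\frac{N}{(1+2\eps)b}\cdot\frac1T\sum_{\ell=1}^T\bar\Lambda_{w_\ell}(v)\ \ge\ \frac{(1+12\eps)(1-6\eps)}{1+2\eps}\ \ge\ 1+2\eps .\]
By Lemma~\ref{lem:chernoff},
\[\Pr[L_t(v)<1]\le\exp\left(-\frac{(\mu-1)^2}{2\rho\mu}\right)\le\exp(-\eps^2/\rho)\le n^{-20}.\]
A request $v$ at time $t\le(1+\eps)b$ can fail only if $L_t(v)<1$. Thus the expected number of failures up to time $(1+\eps)b$ is at most
\[\int_0^{(1+\eps)b}\frac1n\sum_{v}\Pr[L_t(v)<1]\,dt\ \le\ 2n^{-19}.\]

\emph{Time and spares suffice.} We now drop the conditioning. By Lemma~\ref{lem:chernoff}, the $b$-th request comes after time $(1+\eps)b$ with probability at most $e^{-\eps^2b/4}\le n^{-5}$. The two phases run $T+N$ selectors, whose pools take $(T+N)Tm$ spares. The number of inspections is Poisson with mean $(T+N)KTm$, so it exceeds twice its mean with probability at most $e^{-T/3}\le n^{-5}$. Otherwise at most $S$ spares are used.

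The failure probabilities add up to at most $2n^{-4}+2n^{-19}+2n^{-5}\le5n^{-4}$.
\end{proof}

\subsection{Random-Order Arrivals}\label{sec:ro}

We cut the stream into \emph{windows}. Each window runs the warm-up algorithm from scratch with $N$ new colors, taking its spares from earlier arrivals. Early windows are short, because few spares exist yet. Let
\[\kappa:=(S+b)/m=O\big(KT^3/(\eps\delta)\big),\qquad m^*:=\lfloor n/(\delta q)\rfloor .\]
Note that $\kappa$ does not depend on $m$.

The first $\lceil\kappa/\eps\rceil$ arrivals get distinct colors. After that, a window that begins when $t$ elements have arrived uses the parameter
\[m:=\min\{m^*,\lfloor\eps t/\kappa\rfloor\}\ge1 .\]
This satisfies \eqref{eq:a}, and $S+b\le\eps t\le\eps n$.

The window produces its $S$ spares and then its $b$ requests by the usual simulation of sampling with replacement. Let $P$ be the set of elements drawn so far in this window. With probability $|P|/n$, the next draw is a \emph{repeat}, that is, a uniform element of $P$. Otherwise it is read from the stream. For a spare we read the earliest position not yet read in this window, and for a request we read the next arrival. An arriving element gets the color given to its request, or a color of its own if that request fails. Colors given to repeats are ignored. If the stream ends during a window, then for the analysis we complete that window using unread positions among the first $t$.

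\begin{fact}\label{fact:iid}
Conditioned on the position $t$ at which a window begins, its $S+b$ draws are independent and uniform in $V$.
\end{fact}

The short proof is in Appendix~\ref{app:deferred}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:thin} we may replace $q$ with $\max\{q,2C\}$, which affects only the additive term. If $q>n$ or $n\le\lceil\kappa/\eps\rceil$, distinct colors for all elements suffice, so assume neither holds. We prove the bound with $1+17\eps$ in place of $1+\eps$, for $\eps\le1/100$. The theorem follows by dividing $\eps$ by $50$.

Call a window \emph{good} if none of its requests fails and at most $2\eps b$ of them are repeats. Given the past, each request is a repeat with probability at most $\eps$. By Fact~\ref{fact:iid}, Theorem~\ref{thm:warm} and Lemma~\ref{lem:chernoff}, a window is good except with probability $5n^{-4}+e^{-\eps b/3}\le6n^{-4}$. So with probability at least $1-6n^{-3}\ge1-1/n$, no window among the first $n$ fails to be good. Assume this. Every window but the last then consumes at least $(1-2\eps)b$ arrivals. In particular there are at most $n$ windows, and each uses at most $N$ colors.

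A window with $m<m^*$ has $m\ge\eps t/(2\kappa)$. Unless it is the last one, it multiplies $t$ by at least $1+T^2/(3\kappa)$. Hence there are $O(\kappa\ln n/T^2)$ such windows. As $N=O(T^2/(\eps\delta))$, these windows and the initial arrivals together use
\[O\left(\frac{\kappa\ln n}{\eps\delta}\right)=(C/\eps)^{O(1/\eps)}\log^4n\]
colors.

For $m=m^*$ we have $a\ge n/q-\delta\ge(1-\eps)n/q$ and $N\le(1+13\eps)b/a$. There are at most $n/((1-2\eps)b)+1$ such windows, so they use at most
\[\frac{1+13\eps}{1-2\eps}\cdot\frac na+N\ \le\ \frac{1+13\eps}{(1-2\eps)(1-\eps)}\,q+N\ \le\ (1+17\eps)\,q+N\]
colors. The term $N$ is within the additive bound.
\end{proof}

\head{Running time.} Windows are opened only when $K,T,N\le n$. The algorithm therefore takes expected polynomial time, apart from polynomially many instances of the \emph{extension problem}: given an independent set $Z$ and a disjoint weighted set $U$, all of whose elements have arrived, find a heaviest $J\subseteq U$ with $Z\cup J\in\I$.

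\section{Applications to Graphs and Matroids}\label{sec:apps}

It remains to verify Definition~\ref{def:sample}. For this it is enough to color most of a sample offline.

\begin{obs}\label{obs:criterion}
Let $h\ge1$, $p\in(0,1]$ and $\eta\in[0,1)$. Suppose there is a random set $Z\subseteq V(p)$ with $\Pr[v\in Z]\ge(1-\eta)p$ for all $v$, such that always $\opt_w(Z)\ge w(Z)/h$ for all $w\ge0$. (The latter holds if $Z$ is always $h$-colorable.) Then the system is $(C/p,C)$-sample-colorable for $C=h/(1-\eta)$.
\end{obs}
\begin{proof}
$\E[\opt_w(V(p))]\ge\E[w(Z)]/h\ge p\cdot w(V)/C$.
\end{proof}

\subsection{Degenerate and Chordal Graphs}

\begin{lem}\label{lem:degenerate}
Let $\eps\le1/4$ and $d\ge k:=\lceil\eps^{-3}\rceil$. There are $q\le(1+4\eps)d$ and $C=O(\eps^{-3})$, depending only on $d$ and $\eps$, such that every graph of degeneracy at most $d$ is $(q,C)$-sample-colorable.
\end{lem}
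\begin{proof}
Fix an ordering in which every vertex has at most $d$ preceding neighbors. Let $p:=k/d$ and $h:=\lceil(1+\eps)k\rceil\le(1+2\eps)k$. Let $Z$ consist of the vertices of $V(p)$ with fewer than $h$ preceding neighbors in $V(p)$. Greedy coloring shows that $Z$ is $h$-colorable.

The number of preceding neighbors of $v$ in $V(p)$ has mean and variance at most $k$, and it is independent of whether $v\in V(p)$. By Chebyshev's inequality it reaches $h$ with probability at most $k/(\eps k)^2\le\eps$. So Observation~\ref{obs:criterion} applies with $\eta=\eps$, giving $C=h/(1-\eps)$ and $q=C/p\le\frac{1+2\eps}{1-\eps}d\le(1+4\eps)d$.
\end{proof}

With Theorem~\ref{thm:general}, this proves Theorem~\ref{thm:graphs} when $d$ is known. To remove that assumption we color a prefix of the stream greedily and estimate the missing parameter from it, as is done for edge coloring in \cite{BGW21}.

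\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
It suffices to prove the bound with $1+O(\eps)$ in place of $1+\eps$, for $\eps\le1/4$. Let $D:=\lceil12\eps^{-2}\ln n\rceil$, and let $d_t$ be the degeneracy of the graph induced by the first $t$ arrivals. We claim that with probability at least $1-4n^{-2}$,
\begin{equation}\label{eq:estimate}
(1-\eps)\,dt/n-\eps D\ \le\ d_t\ \le\ (1+\eps)\,dt/n+\eps D\qquad\text{for all }t\in[n].
\end{equation}
For a fixed vertex set $A$, the number of its members among the first $t$ arrivals is hypergeometric with mean $\mu=|A|t/n$. By Lemma~\ref{lem:chernoff} it is within $\eps(\mu+D)$ of $\mu$, except with probability $2e^{-\eps^2D/3}\le2n^{-4}$. Apply this, for all $t$, to the following at most $2n$ sets. The sets of preceding neighbors in a degeneracy ordering give the upper bound. The neighborhoods inside a fixed subgraph $H$ of minimum degree $d$ give the lower bound: if the left side of \eqref{eq:estimate} is positive, then the part of $H$ that has arrived is nonempty and has at least that minimum degree.

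The algorithm runs First-Fit until the first $t\le n/2$ with $d_t=D$, or to the end if there is no such $t$. Note that $d_t$ grows by at most one per arrival. Assume \eqref{eq:estimate}. If there is no such $t$, then $d=O(D)$. So in either case First-Fit sees a graph of degeneracy $O(D)$, and it uses $O(D\log n)$ colors \cite{Ira94}.

If there is such a $t$, let $\hat d:=\frac{1+\eps}{1-\eps}\cdot\frac{Dn}{t}$. By \eqref{eq:estimate}, $d\le\hat d\le\big(\frac{1+\eps}{1-\eps}\big)^2d$. Given the first $t$ arrivals, the remaining $n-t\ge n/2$ vertices come in uniformly random order. We color them with new colors by Theorem~\ref{thm:general}, using the parameters that Lemma~\ref{lem:degenerate} gives for the degeneracy bound $\max\{\hat d,\lceil\eps^{-3}\rceil\}$. Whenever $\hat d$ is in the above range, this takes $(1+O(\eps))d+\eps^{-O(1/\eps)}\log^4n$ colors with conditional probability at least $1-2/n$.

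Finally, a chordal graph has $d=\chi-1$.
\end{proof}

In a chordal graph, the extension problem asks for a maximum-weight independent set among the vertices of $U$ with no neighbor in $Z$. This is solvable in polynomial time \cite{Fra75}.

\subsection{Matroid Intersection}

The $h$-fold union $M^h$ of a matroid $M$ is the matroid whose independent sets are the unions of $h$ independent sets of $M$. Let $\mathcal{P}(M)$ be the convex hull of the indicator vectors of the independent sets of $M$. We use the following consequence of the contention resolution scheme of Alon et al.

\begin{lem}[\cite{AGP25}]\label{lem:crs}
There are numbers $\eta_h=O(\sqrt{\log h/h})$, for $h\ge2$, with the following property. Let $M$ be a matroid, let $x\in\mathcal{P}(M^h)$, and let $A$ contain each element $v$ independently with probability $x_v$. Then there is a random set $Z\subseteq A$, always independent in $M^h$, with $\Pr[v\in Z]\ge(1-\eta_h)x_v$ for all $v$.
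\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:matroids}]
Choose $h=O(\eps^{-3})$ with $\eta_h\le\eps/2$. We may assume $k\ge h$, since raising $k$ to $h$ affects only the additive term. Let $p:=h/k$. For $i\in\{1,2\}$, partition the ground set into $k$ independent sets of $M_i$, some possibly empty. The union of $h$ of them, chosen uniformly, contains each element with probability $p$. So the vector $(p,\dots,p)$ lies in $\mathcal{P}(M_i^h)$.

Apply Lemma~\ref{lem:crs} to both matroids with the same sample $A=V(p)$, and let $Z$ be the intersection of the two resulting sets. Then $\Pr[v\in Z]\ge(1-\eps)p$ for all $v$. In each matroid, $Z$ splits into $h$ independent sets, so $\mathbf{1}_Z/h\in\mathcal{P}(M_1)\cap\mathcal{P}(M_2)$. By Edmonds' theorem \cite{Edm70}, this intersection is the convex hull of the common independent sets. Hence $\opt_w(Z)\ge w(Z)/h$ for all $w\ge0$.

By Observation~\ref{obs:criterion}, the common independent sets form a $\big(\frac{k}{1-\eps},\frac{h}{1-\eps}\big)$-sample-colorable system. Now apply Theorem~\ref{thm:general} and rescale $\eps$.
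\end{proof}

Here the extension problem is weighted matroid intersection after a contraction, which is solvable in polynomial time \cite{Fra81}.

\section{Conclusions and Open Questions}

We have shown that in random order, the ability to color small samples efficiently offline is enough to color the whole input online with almost no loss. Two questions stand out.

\head{The additive term.} For graphs of degeneracy $d$ and fixed $\eps$, the best additive term lies between $\Omega(\log n/\log\log n)$ and $O(\log^4n)$. Do $(1+o(1))d$ colors suffice as soon as $d=\omega(\log n)$? Can the dependence on $1/\eps$ be made polynomial for these graphs?

\head{Efficiency.} We use exact optimization in \eqref{eq:F} to ensure that adding an element raises the value by at most its weight. Approximation algorithms need not have this property. Is there a polynomial-time algorithm with the guarantee of Theorem~\ref{thm:graphs} on all graphs?

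\section*{Appendix}
\appendix

\section{A Lower Bound on the Dependence on $C$}\label{app:lb}

We show that the exponent of $C$ in Theorem~\ref{thm:general} must grow linearly in $1/\eps$.

\begin{prop}\label{prop:lb}
Fix an integer $r\ge3$. There are $q=(1+o(1))n/r$, $C=n^{1/(r-1)+o(1)}$ and a random independence system on $n$ elements such that the system is $(q,C)$-sample-colorable with probability at least $1-1/n$, and every online algorithm uses at least $\big(1+\frac1{2r-2}\big)\frac nr$ colors on it in expectation.
\end{prop}

Take $\eps=1/(2r)$. The proposition forces an additive term of $\Omega_r(n)$. So that term cannot be $f(\eps)\,C^{\alpha}\log^{O(1)}n$ for any $\alpha<1/(2\eps)-1$.

\begin{proof}
Let $\I$ contain all sets of size less than $r$, each $r$-set independently with probability $1/(4n)$, and no larger set.

When an element arrives, there are at most $n/(r-1)$ color classes of size $r-1$. The $r$-sets that they form with the new element could not have been tested before. So the probability that one of these $r$-sets is in $\I$ is at most $1/(4(r-1))\le1/(2r)$. The final number $W$ of classes of size $r$ therefore has $\E[W]\le n/(2r)$. At least $(n-W)/(r-1)$ colors are used, which gives the lower bound.

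Next let $s:=\lceil(8r^rn\ln n)^{1/(r-1)}\rceil$. The probability that some $s$-set contains no independent $r$-set is at most $n^s\exp(-(s/r)^r/(4n))\le n^{-s}$. Otherwise, repeatedly removing independent $r$-sets colors any $U\subseteq V$ with at most $|U|/r+s$ colors. Let $p:=s\ln n/n$, which is at most $1$ for large $n$. Set $Z:=V(p)$ if $|V(p)|\le pn+s$, and $Z:=\emptyset$ otherwise. By Chebyshev's inequality, $\Pr[v\in Z]\ge(1-o(1))p$ for all $v$. Now apply Observation~\ref{obs:criterion} with $h=(pn+s)/r+s=(1+o(1))pn/r$.
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:online}}\label{app:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:mwu}]
Let $g_\ell(v):=\Lambda_\ell(v)/(Ka)\in[0,1]$ and $\bar g_\ell(v):=\bar\Lambda_{w_\ell}(v)/(Ka)$. Each run uses new spares, so $\bar g_\ell(v)$ is the expectation of $g_\ell(v)$ given the earlier runs. Theorem~\ref{thm:selector} gives $\sum_vw_\ell(v)\bar g_\ell(v)\ge(1-4\eps)w_\ell(V)/K$. By \eqref{eq:mwu} and induction,
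\[\E[w_{T+1}(V)]\le n\exp\big(-\eps(1-4\eps)T/K\big).\]
By Markov's inequality, with probability at least $1-n^{-4}$,
\begin{equation}\label{eq:mwu1}
w_{T+1}(v)\le n^5\exp\big(-\eps(1-4\eps)T/K\big)\qquad\text{for all }v .
\end{equation}
For $g\in[0,1]$ we have $1/(1-\eps g)\le1+\frac{\eps}{1-\eps}g$. So, given the earlier runs, $w_\ell(v)/w_{\ell+1}(v)$ has expectation at most $\exp\big(\frac\eps{1-\eps}\bar g_\ell(v)\big)$. It follows that the left side of \eqref{eq:mwu2} below has expectation at most $1$. By Markov's inequality and a union bound, with probability at least $1-n^{-4}$,
\begin{equation}\label{eq:mwu2}
\frac1{w_{T+1}(v)}\exp\left(-\frac\eps{1-\eps}\sum_{\ell=1}^T\bar g_\ell(v)\right)\le n^5\qquad\text{for all }v .
\end{equation}
Multiply \eqref{eq:mwu1} by \eqref{eq:mwu2}, take logarithms, and use $10\ln n\le\eps^2T/K$. This yields
\[\sum_{\ell=1}^T\bar g_\ell(v)\ \ge\ (1-\eps)(1-5\eps)\,T/K\ \ge\ (1-6\eps)\,T/K .\]
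Multiplying by $Ka/T$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:iid}]
The coin that decides whether a draw is a repeat has bias $|P|/n$, and $|P|$ is the number of earlier non-repeats in the window. So these coins are independent of the arrival order. They alone determine where each window begins and which positions it reads. Condition on the coins of earlier windows, and on the coins and draws of the current window so far. This reveals the elements at the positions read in the current window, which are exactly the elements of $P$, and nothing else about the order. Any other position thus holds a uniform element of $V\setminus P$. So the next draw equals a given $v\in P$ with probability $\frac{|P|}{n}\cdot\frac1{|P|}=\frac1n$, and a given $v\notin P$ with probability $\frac{n-|P|}{n}\cdot\frac1{n-|P|}=\frac1n$.
\end{proof}

\section{Analysis of the Basic Algorithm (Proof of Theorem~\ref{thm:selector})}\label{app:analysis}

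We define the quantities that we track, derive the theorem from two lemmas, and then prove the lemmas. The weights $w$ are fixed throughout, and $\bar w:=w(V)/n$.

\subsection{Key random variables}

Let $Y_j$ be the tuple $y$ at the end of round $j$, and let $R_j$ be the set accepted in rounds $1,\dots,j$. Write $Y_{\le j}:=(Y_1,\dots,Y_j)$ and $X_{>j}:=(X_{j+1},\dots,X_T)$. For $0\le j\le T$ let
\[\Phi_j:=w(R_j)+(1-\eps)\max\{w(J):J\subseteq U_{>j},\ R_j\cup J\in\I\}.\]
Thus $\Phi_0=(1-\eps)\opt_w(U_{>0})$, $\Phi_T=w(R_T)$, and $\Phi_j=F_j(Y_j)$ for $j\ge1$.

For finitely supported random variables $Y$ and $X$, we write $\pi(Y\mid X)$ for the conditional probability of the realized value of $Y$ given the realized value of $X$. We use Gibbs' inequality in the following form. If $f(y,x)\ge0$ and $f(Y,X)>0$ almost surely, then
\begin{equation}\label{eq:gibbs}
\E\left[\ln\frac{\pi(Y\mid X)}{f(Y,X)}\right]\ \ge\ -\E\Big[\ln\sum_yf(y,X)\Big].
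\end{equation}
This is Jensen's inequality for $\ln(f/\pi)$, conditioned on $X$.

Give a tuple $y$ the reference mass $\nu(y):=(\delta/n)^{|y|}$, and extend $\nu$ multiplicatively to sequences of tuples. Our entropy terms are $H_0:=0$ and
\[H_j:=\E\left[\ln\frac{\pi(Y_{\le j}\mid X_{>j})}{\nu(Y_{\le j})}\right].\]
The total mass of $(B_i\cup\{\bot\})^m$ is $(1+\delta|B_i|/n)^m\le\exp(a|B_i|/n)$. So \eqref{eq:gibbs} gives
\begin{equation}\label{eq:nonneg}
\tilde H_j:=H_j+\frac an\sum_{i\le j}|B_i|\ \ge\ 0,\qquad\text{with }\tilde H_0=0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:selector}}

The first lemma says that the pools contain a heavy independent set. The second says that, up to a small error, a round can lose value only by lowering the relative entropy.

\begin{lem}\label{lem:pools}
$\E[\opt_w(U_{>0})]\ge(1-\eps)\,a\bar w$.
\end{lem}

\begin{lem}\label{lem:round}
For every $j\in[T]$, we have $\beta_j\,\E[\Phi_{j-1}-\Phi_j]\le H_{j-1}-H_j+\E[|Y_j|]$.
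\end{lem}

Divide the inequality of Lemma~\ref{lem:round} by $\beta_j$ and sum over $j$:
\[\E[\Phi_0-\Phi_T]\ \le\ \sum_{j=1}^T\frac{\tilde H_{j-1}-\tilde H_j}{\beta_j}+\sum_{j=1}^T\frac{a|B_j|/n+\E[|Y_j|]}{\beta_j}.\]
The first sum equals
\[-\sum_{j=1}^{T-1}\tilde H_j\left(\frac1{\beta_j}-\frac1{\beta_{j+1}}\right)-\frac{\tilde H_T}{\beta_T},\]
which is at most $0$ by \eqref{eq:nonneg}, since $\beta_j$ increases with $j$. For the second sum, \eqref{eq:beta} and $\ln K\ge2/\eps$ give $1/\beta_j\le\eps w(v)$ for all $v\in B_j$. So that sum is at most $\eps a\bar w+\eps\E[w(R_T)]$. By Lemma~\ref{lem:pools}, $\E[\Phi_0]\ge(1-\eps)^2a\bar w$. Therefore
\[(1+\eps)\,\E[w(R_T)]\ \ge\ \big((1-\eps)^2-\eps\big)a\bar w\ \ge\ (1-3\eps)\,a\bar w,\]
and so $\E[w(R_T)]\ge(1-4\eps)a\bar w$. The second form of the theorem follows from Observation~\ref{obs:basic}.\qed

\subsection{Proof of Lemma~\ref{lem:pools}}

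Let $p:=Ca/n\le C/q\le1/2$ and $\mu:=-n\ln(1-p)\le2Ca$. Extend each pool to an infinite sequence of independent uniform elements, and let $P_1,\dots,P_T$ be independent Poisson variables of mean $\mu$. Define
\[U':=\bigcup_{j=1}^T\big(B_j\cap\{x_{j,1},\dots,x_{j,P_j}\}\big).\]
Each element lies in $U'$ independently with probability $1-e^{-\mu/n}=p$. By \eqref{eq:thin}, $\E[\opt_w(U')]\ge a\bar w$.

Every element of $U'\setminus U_{>0}$ is some $x_{j,i}\in B_j$ with $m<i\le P_j$. Since $\max\{P_j-m,0\}\le P_j(P_j-1)/m$, we get
\[\E[w(U'\setminus U_{>0})]\ \le\ \sum_{j=1}^T\frac{\mu^2}m\cdot\frac{w(B_j)}n\ \le\ 4C^2\delta\,a\bar w\ =\ \eps a\bar w .\]
The lemma follows, because $\opt_w(U_{>0})\ge\opt_w(U')-w(U'\setminus U_{>0})$.\qed

\subsection{Proof of Lemma~\ref{lem:round}}

Fix $j$, and abbreviate $Y:=Y_{\le j-1}$, $X':=X_{>j}$, $F:=F_j$ and $\beta:=\beta_j$. The function $F$ is determined by $(Y,X')$. Let $y^0$ be the tuple after line~\ref{line:init}, and let $y^i$ be the tuple at the end of slot $i$. Define
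\[\Psi_i:=\E\left[\ln\frac{\pi(Y,y^i\mid X')}{\nu(Y)\,\nu(y^i)}-\beta F(y^i)\right].\]
As $y^m=Y_j$, we have $\Psi_m=H_j-\beta\E[\Phi_j]$. The number of slots in which an element is accepted is $|Y_j|$. So the lemma follows by adding up the next two claims.

\begin{cla}
$\Psi_0\le H_{j-1}-\beta\E[\Phi_{j-1}]$.
\end{cla}
\begin{proof}
The tuple $y^0$ is a function of $(Y,X_j,X')$, and its nonempty entries agree with $X_j$. Consider
\[Q:=\frac{\pi(Y,y^0\mid X')\cdot n^{|y^0|}}{\pi(Y\mid X_j,X')} .\]
Condition on $X'$, which is independent of $X_j$. A pair of values $(x,\xi)$ of $(X_j,Y)$ then has probability $n^{-m}\Pr[Y=\xi\mid X_j=x,X']$, and the second factor cancels the denominator of $Q$. For a given $\xi$ and a given tuple $y$, at most $n^{m-|y|}$ values of $x$ lead to $y^0=y$. Hence
\[\E[Q\mid X']\ \le\ \sum_{\xi,y}n^{m-|y|}\cdot n^{-m}\cdot\Pr[Y=\xi,\,y^0=y\mid X']\cdot n^{|y|}\ =\ 1 .\]
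By Jensen's inequality, $\E[\ln Q]\le0$. Since $(X_j,X')=X_{>j-1}$, this rearranges to
\[\E\left[\ln\frac{\pi(Y,y^0\mid X')}{\nu(Y)\,\nu(y^0)}\right]\ \le\ H_{j-1}+\ln(1/\delta)\cdot\E[|y^0|].\]
On the other hand, taking $J=J^*\setminus B_j$ in \eqref{eq:F} shows that $F(y^0)\ge\Phi_{j-1}+\eps w(y^0)$. By \eqref{eq:beta} and \eqref{eq:params},
\[\beta\eps\,w(y^0)\ \ge\ \tfrac\eps2\ln K\cdot|y^0|\ =\ \ln(1/\delta)\cdot|y^0| .\]
Combining these bounds proves the claim.
\end{proof}

\begin{cla}
For every $i\in[m]$, we have $\Psi_i\le\Psi_{i-1}+\Pr[\text{an element is accepted in slot }i]$.
\end{cla}
\begin{proof}
Let $z$ be the tuple after line~\ref{line:delete} in slot $i$. Let $u$ and $u'$ be the $i$-th entries of $y^{i-1}$ and $y^i$, so that $y^{i-1}=z^{i\gets u}$ and $y^i=z^{i\gets u'}$. Define
\[f(\bot):=1,\qquad f(v):=\frac\delta n\exp\big(\beta(F(z^{i\gets v})-F(z))\big)\ \text{ for }v\in B_j,\qquad A:=\sum_{v\in B_j}f(v).\]
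These are all determined by $(Y,z,X')$. Factor $\pi(Y,y^i\mid X')=\pi(Y,z\mid X')\,\pi(u'\mid Y,z,X')$, and likewise for $y^{i-1}$. The terms involving only $z$ cancel, leaving
\begin{equation}\label{eq:step}
\Psi_i-\Psi_{i-1}=\E\left[\ln\frac{\pi(u'\mid Y,z,X')}{f(u')}\right]-\E\left[\ln\frac{\pi(u\mid Y,z,X')}{f(u)}\right].
\end{equation}
Here $f(u),f(u')>0$ because $y^{i-1}$ and $y^i$ are valid. The values of $f$ sum to $1+A$, so by \eqref{eq:gibbs} the second expectation in \eqref{eq:step} is at least $-\E[\ln(1+A)]$.

The slot lasts $T$ time units, and the clock of $v$ has rate $f(v)/T$. So given $(Y,z,X')$, we have $u'=\bot$ with probability $e^{-A}$. If $A>0$, we have $u'=v$ with probability $(1-e^{-A})f(v)/A$. It follows that $\Psi_i-\Psi_{i-1}\le\E[\ln G]$, where
\[G:=\begin{cases}(1+A)\,e^{-A}&\text{if }u'=\bot,\\[2pt] (1+A)(1-e^{-A})/A&\text{otherwise.}\end{cases}\]
In the first case $G\le1$. In the second, $G=(1-e^{-A})/A+(1-e^{-A})\le2$, so $\ln G\le1$.
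\end{proof}

\section{Useful Concentration Inequalities}

We use the Chernoff--Hoeffding bounds in the following form; see \cite{Hoe63} and \cite[Chapter 2]{JLR00}.

\begin{lem}\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,\rho]$, and let $\mu=\E[X]$. Then for all $x>0$,
\[\Pr[X\le\mu-x]\le\exp\left(-\frac{x^2}{2\rho\mu}\right),\qquad \Pr[X\ge\mu+x]\le\exp\left(-\frac{x^2}{\rho(2\mu+x)}\right).\]
The same bounds hold with $\rho=1$ if $X$ is a Poisson or hypergeometric variable.
\end{lem}

\end{document}
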